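# A short proof of the Merkl–Mohammadi cube-root theorems for threshold estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkl and Mohammadi showed that $n^{-1/3}$ is the optimal rate for estimating the crossing point of two $C^1$ densities. Their result consists of a local minimax lower bound, a lower bound at a fixed distribution, and a matching upper bound. We give short, self-contained proofs of all three. Both lower bounds follow from one inequality, obtained by Cauchy–Schwarz. The upper bound follows from Chebyshev's inequality, applied to the length of the set on which a local majority vote is negative. The proofs also raise the constant $1/4$ in the second lower bound to the optimal value $1$ and give the upper bound in expectation.

## 1. Results

Let $\Omega=[0,1]\times\{\pm1\}$, and let $\mu$ be the product of Lebesgue measure $\lambda$ and counting measure. Let $\tilde{\mathcal P}$ be the set of probability measures $P$ on $\Omega$ with a $\mu$-density $f_P(x,y)$ that is $C^1$ in $x$. It is a complete metric space under
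$$d(P,Q)=\|f_P-f_Q\|_\infty+\|\partial_xf_P-\partial_xf_Q\|_\infty .$$
Put $m_P(x)=f_P(x,1)-f_P(x,-1)$. The model $\mathcal P$ consists of those $P\in\tilde{\mathcal P}$ for which $m_P$ has exactly one zero $a(P)$, with $0<a(P)<1$ and $m_P'(a(P))>0$.

An estimator is a measurable map $\hat a_n:\Omega^n\to\mathbb R$, evaluated at an i.i.d. sample $(X_1,Y_1),\dots,(X_n,Y_n)$.

**Theorem A.** *For every nonempty open $\mathcal U\subseteq\mathcal P$ there is $c_1>0$ such that, for every $\delta\in(0,1/4]$ and every sequence of estimators,*
$$\liminf_{n\to\infty}\ \sup_{P\in\mathcal U}P^n\Big[n^{1/3}|\hat a_n-a(P)|>c_1\big(\log\tfrac1\delta\big)^{1/3}\Big]\ge\delta .$$

**Theorem B.** *Let $\beta_n>0$ satisfy $n^{-1/3}\beta_n\to\infty$. For every sequence of estimators, the set of $P$ with*
$$\limsup_{n\to\infty}P^n\big[\beta_n|\hat a_n-a(P)|>1\big]=1$$
*is a dense $G_\delta$ subset of $\mathcal P$.*

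**Theorem C.** *For $L>0$ define*
$$\hat a_{n,L}=\lambda\Big\{x\in[0,1]:\ \sum_{i=1}^nY_i\,\mathbf 1\{|X_i-x|\le Ln^{-1/3}\}<0\Big\}.$$
*For every $P\in\mathcal P$ there are a neighbourhood $\mathcal N\subseteq\mathcal P$ of $P$ and $K<\infty$ such that, for all $L>0$,*
$$\sup_{Q\in\mathcal N}\ \limsup_{n\to\infty}\ n^{1/3}E_{Q^n}|\hat a_{n,L}-a(Q)|\le K/\sqrt L .$$

These statements contain the three main theorems of Merkl and Mohammadi [1].

- Their Theorem 1.1 is Theorem A with $|\log(11\delta)|$ in place of $\log(1/\delta)$. It follows because $\delta\le11\delta\le1/\delta$ for $\delta\le1/4$, so that $|\log(11\delta)|\le\log(1/\delta)$.
- Their Theorem 1.2 says that the limit superior in Theorem B has supremum at least $1/4$ on every nonempty open set.
- Their Theorem 1.3 says that some family of estimators satisfies, on a neighbourhood $\mathcal N$ of each $P$ and for every $T>0$,
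$$\lim_{L\to\infty}\sup_{Q\in\mathcal N}\limsup_{n\to\infty}Q^n\big[n^{1/3}|\hat a_{n,L}-a(Q)|>T\big]=0.$$
This follows from Theorem C by Markov's inequality.

### Previous work

Mammen and Tsybakov [2] obtained minimax lower bounds of order $n^{-1/3}$ over larger classes. Mohammadi and van de Geer [3] derived the cube-root limit law of the empirical risk minimizer from the theory of Kim and Pollard [4].

The only proof I know of the three theorems is the one in [1]. Its testing lemmas can now be replaced by the high-probability two-point bound of Ma, Verchand and Samworth [5, Corollary 6], which combines Le Cam's lemma with the Bretagnolle–Huber inequality. That is the shortest earlier route I know. It still needs the entropy and threshold-shift estimates of [1, Lemma 4.1], and it does not shorten the upper bound.

### What is new

The contribution is the shorter proof, together with the stronger conclusions of Theorems B and C.

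| Step | In [1] | Here |
|---|---|---|
| Stability of the threshold | Implicit function theorem in a Banach space | Three strict inequalities |
| Alternative distributions | An entropy estimate and a separate estimate of the threshold's shift (Lemma 4.1) | A bump that puts the threshold exactly at a prescribed point, and its $L^2$ norm |
| Testing | Lemmas 2.1, 2.2 and 3.1 | One application of Cauchy–Schwarz |
| Preparing for Baire's theorem | A continuous cutoff, continuity in total variation, and a second use of the testing lemma (Lemma 3.2) | Fatou's lemma |
| Upper bound | Empirical risk minimization, the limit theory of [3, 4], sample splitting, and perturbation of a random regression system (43 numbered displays) | One explicit estimator, Chebyshev's inequality and Fubini's theorem |

No statistical or information-theoretic theorem is quoted in the proofs.

Several ideas are borrowed. The rescaled bump and the use of Baire's theorem come from [1]. Changing measure by Cauchy–Schwarz is the device of Brown and Low [6] and Duchi and Ruan [7], and $\chi^2$ bounds with several alternatives appear in [8, Chapter 2]. Dette, Neumeyer and Pilz [9] estimate an inverse function by the smoothed length of a sublevel set. Integrating pointwise error probabilities is familiar from the analysis of plug-in rules [10, 11].

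## 2. Stability of the threshold

**Lemma 1.** *For each $P\in\mathcal P$ there are $c>0$ and an open ball $\mathcal N$ of $\tilde{\mathcal P}$ about $P$ such that $\mathcal N\subseteq\mathcal P$ and*
$$\frac{m_Q(x)}{x-a(Q)}\ge c\qquad\text{for all }Q\in\mathcal N,\ x\in[0,1]\setminus\{a(Q)\}.\tag{1}$$
*In particular, $\mathcal P$ is open in $\tilde{\mathcal P}$ and $a$ is continuous.*

*Proof.* Choose $0<u<a(P)<v<1$, and then $c>0$, so that
$$m_P<-c\ \text{ on }[0,u],\qquad m_P'>c\ \text{ on }[u,v],\qquad m_P>c\ \text{ on }[v,1].$$
By compactness, the same inequalities hold for all $Q$ in a ball about $P$. They force $Q\in\mathcal P$ and $a(Q)\in(u,v)$. They give (1) on $[u,v]$ by the mean value theorem, and elsewhere because $|x-a(Q)|\le1$. Finally, (1) gives $c|a(P)-a(Q)|\le|m_Q(a(P))|\le2d(P,Q)$. ∎

## 3. The lower bounds

**Proposition 2.** *Let $\mathcal U\subseteq\mathcal P$ be open and let $P\in\mathcal U$. There are $C,s>0$ with the following property. Take integers $n,k\ge1$, a number $0<t\le s/k$, and any estimator $\hat a_n$. Put*
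$$p(Q)=Q^n\big[|\hat a_n-a(Q)|>t\big],\qquad R=\sup_{Q\in\mathcal U}p(Q).$$
*Then*
$$k\,(1-R)^2\le e^{Cn(kt)^3}\,p(P).\tag{2}$$

*Proof.* Write $f,m,a$ for $f_P,m_P,a(P)$. The common value $f(a,1)=f(a,-1)$ is positive. Otherwise both functions $f(\cdot,\pm1)$ would have an interior minimum at $a$, giving $m'(a)=0$. So there is $\kappa>0$ with $f(x,\pm1)\ge\kappa$ for $x$ near $a$.

By Lemma 1, $\mathcal U$ contains an open ball of $\tilde{\mathcal P}$ about $P$, say of radius $\rho$. Fix a compactly supported $\phi\in C^1(\mathbb R)$ with $\phi(0)=1$ and $\|\phi'\|_\infty\le\rho$. For $b\in(a,1)$ we have $m(b)>0$, and we set
$$g_b(x)=m(b)\,\phi\Big(\frac{x-b}{m(b)}\Big),\qquad f_b(x,y)=f(x,y)-\frac y2\,g_b(x).$$

As $b\downarrow a$, the function $g_b$ tends to $0$ uniformly and its support shrinks to $a$, while $\|g_b'\|_\infty\le\rho$. Also $\int f_b\,d\mu=1$, since the changes for the two labels cancel. Hence there is $s>0$ such that, for $a<b\le a+3s$, we have $f(\cdot,\pm1)\ge\kappa$ on the support of $g_b$, and $f_b$ is the density of some $Q_b\in\mathcal U$. Since $m_{Q_b}=m-g_b$ vanishes at $b$,
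$$a(Q_b)=b.$$

The likelihood ratio $\ell_b=dQ_b/dP$ has $P$-mean $1$ and equals $1$ where $g_b=0$. Therefore
$$E_P\ell_b^2=1+E_P(\ell_b-1)^2\le1+\frac{\|g_b\|_2^2}{2\kappa}=1+\frac{\|\phi\|_2^2}{2\kappa}\,m(b)^3\le e^{C_0(b-a)^3},$$
where $C_0=\|\phi\|_2^2\,\|m'\|_\infty^3/(2\kappa)$.

Now let $b$ run through the $k$ points $a+3t,\ a+6t,\dots,\ a+3kt$, and put $A_b=\{|\hat a_n-b|\le t\}$. By Cauchy–Schwarz and independence,
$$(1-R)^2\le Q_b^n(A_b)^2\le\big(E_P\ell_b^2\big)^n\,P^n(A_b)\le e^{27C_0n(kt)^3}\,P^n(A_b).$$
The $k$ events $A_b$ are disjoint, and $|\hat a_n-a|>t$ on each of them. Summing over $b$ gives (2) with $C=27C_0$. ∎

**Proof of Theorem A.** Fix any $P\in\mathcal U$, take $C$ from Proposition 2, and put $c_1=(2C)^{-1/3}$. For all large $n$, (2) applies with $k=1$ and $t=c_1(n^{-1}\log(1/\delta))^{1/3}$. Since $p(P)\le R$, it gives
$$(1-R)^2\le R/\sqrt\delta .$$
If $R<\delta\le1/4$, the left side exceeds $9/16$ and the right side is less than $1/2$. Hence $R\ge\delta$. ∎

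**Proof of Theorem B.** Put $p_n(P)=P^n[\beta_n|\hat a_n-a(P)|>1]$, and let $\mathcal U$ be any nonempty open set. Apply (2) with $t=1/\beta_n$ and $k$ fixed. Since $nt^3\to0$, we get $\limsup_n(1-\sup_{\mathcal U}p_n)^2\le1/k$. As $k$ is arbitrary,
$$\sup_{\mathcal U}p_n\to1.\tag{3}$$

Next, write
$$p_n(P)=\int_{\Omega^n}\mathbf 1\{\beta_n|\hat a_n(z)-a(P)|>1\}\prod_{i=1}^nf_P(z_i)\,d\mu^n(z).$$
For fixed $z$ the integrand is nonnegative and lower semicontinuous in $P$, because $a(P)$ and $f_P(z_i)$ are continuous in $P$. By Fatou's lemma, $p_n$ is lower semicontinuous. So the sets
$$G_j=\bigcup_{n\ge j}\{P\in\mathcal P:\ p_n(P)>1-1/j\},\qquad j\ge1,$$
are open. They are dense by (3). Baire's theorem applies to $\mathcal P$, which is an open subset of a complete metric space. Thus $\bigcap_jG_j=\{\limsup_np_n=1\}$ is a dense $G_\delta$. ∎

## 4. The upper bound

**Proof of Theorem C.** Take $\mathcal N$ and $c$ from Lemma 1, and let $B$ bound the density of $X_1$ under every $Q\in\mathcal N$. Fix $Q\in\mathcal N$ and $L>0$. Write $m=m_Q$, $a=a(Q)$ and
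$$h=Ln^{-1/3},\qquad r=(nh)^{-1/2}=L^{-1/2}n^{-1/3}.$$
For $x\in[0,1]$ put
$$W_x=[x-h,x+h]\cap[0,1],\qquad S(x)=\sum_{i=1}^nY_i\mathbf 1\{X_i\in W_x\},\qquad M(x)=\int_{W_x}m(z)\,dz .$$
Under $Q^n$, the vote $S(x)$ has mean $nM(x)$ and variance at most $2Bnh$.

We claim that, for all large $n$,
$$\frac{M(x)}{x-a}\ge\frac{ch}2\qquad\text{for all }x\in[0,1]\text{ with }|x-a|\ge r.\tag{4}$$

- Suppose $|x-a|\ge2h$. Every $z\in W_x$ has $(z-a)/(x-a)\ge1/2$, so $m(z)/(x-a)\ge c/2$ by (1). Integrate over $W_x$, which has length at least $h$ once $h\le1$.
- Suppose $r\le|x-a|<2h$. For large $n$, $W_x=[x-h,x+h]\subseteq[a-3h,a+3h]$. On the last interval, $m(z)=m'(a)(z-a)+o(h)$ uniformly. So $M(x)=2h\,m'(a)(x-a)+o(h^2)$, uniformly in $x$. Since $r/h$ does not depend on $n$, this gives $M(x)/(x-a)=2h\,m'(a)+o(h)$. Finally, $m'(a)\ge c$ by (1).

This proves (4).

Call $x$ *wrong* if $\mathbf 1\{S(x)<0\}\ne\mathbf 1\{x<a\}$. The integrals of these two indicators over $[0,1]$ are $\hat a_{n,L}$ and $a$. Hence $\hat a_{n,L}$ is measurable, and
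$$|\hat a_{n,L}-a|\le\lambda\{x:\ x\text{ is wrong}\}.$$

Let $|x-a|\ge r$. By (4), $M(x)$ has the sign of $x-a$, so $x$ can be wrong only if $|S(x)-nM(x)|\ge n|M(x)|$. Chebyshev's inequality and (4) give
$$Q^n[x\text{ is wrong}]\le\frac{2Bnh}{n^2M(x)^2}\le\frac{8B}{c^2}\,\frac{r^2}{(x-a)^2}.$$
By Fubini's theorem, for all large $n$,
$$E_{Q^n}|\hat a_{n,L}-a|\le2r+\frac{8B}{c^2}\int_{|w|\ge r}\frac{r^2}{w^2}\,dw=\Big(2+\frac{16B}{c^2}\Big)L^{-1/2}n^{-1/3}.$$
The constant $K=2+16B/c^2$ depends on neither $Q$ nor $L$. ∎

## 5. Two consequences

**Prediction error.** Let $L_Q(\alpha)$ be the misclassification probability of the rule that predicts $+1$ exactly when $x\ge\alpha$. Clipping $\alpha$ to $[0,1]$ does not change $L_Q(\alpha)$. For $\alpha\in[0,1]$ and $Q$ in the ball $\mathcal N$ of Lemma 1,
$$\frac c2\,(\alpha-a(Q))^2\le L_Q(\alpha)-L_Q(a(Q))=\int_{a(Q)}^\alpha m_Q\le\frac{\|m_Q'\|_\infty}2\,(\alpha-a(Q))^2,$$
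and $\|m_Q'\|_\infty$ is bounded on $\mathcal N$. The $n^{-2/3}$ bounds of [1, Corollaries 1.4–1.6] follow. For the lower bounds, centre $\mathcal N$ at a point of $\mathcal U$ and apply Theorems A and B to the clipped estimators on $\mathcal U\cap\mathcal N$.

**The parameter $L$ cannot be removed.** One might hope to let $L$ grow with $n$, or to choose it from the data, and so obtain one sequence of estimators with error $o_P(n^{-1/3})$ at every $P$ in an open set. This is impossible.

Fix $T>0$ and any sequence of estimators, and put $p_n(P)=P^n[n^{1/3}|\hat a_n-a(P)|>T]$. By lower semicontinuity, the sets $F_j=\bigcap_{n\ge j}\{p_n\le1/2\}$ are closed. If $P\in\operatorname{int}F_j$, then (2) with $\mathcal U=\operatorname{int}F_j$ and $k=1$ gives $p_n(P)\ge e^{-CT^3}/4$ for all large $n$. Therefore
$$\{P:\ p_n(P)\to0\}\subseteq\bigcup_j\big(F_j\setminus\operatorname{int}F_j\big).$$
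The right side is meagre, so it contains no nonempty open subset of $\mathcal P$.
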